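\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\mean}[1]{\langle #1\rangle}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\hol}{Hol}

\begin{document}

\title{Sums of nowhere-vanishing functions in Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We exhibit a function in the Bergman space that is not the sum of two, or even of three, nowhere-vanishing functions in that space. The same happens in the Hardy spaces of the ball in dimension at least two. No fixed number of summands works for all the Bergman spaces $A^p$.

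We also prove that the growth spaces $A^{-\gamma}$ and their separable counterparts are not spanned by their nowhere-vanishing elements. Hence, in these spaces, the Gleason--Kahane--\.Zelazko theorem fails when continuity is not assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\hol(\DD)$ for the space of functions holomorphic in the open unit disk $\DD$. For $0<p<\infty$ and $\alpha>-1$, the weighted Bergman space $A^p_\alpha$ is the set of $f\in\hol(\DD)$ with
\[
\int_\DD|f(z)|^p(1-|z|^2)^\alpha\,dA(z)<\infty .
\]
The choice $\alpha=0$ gives the classical Bergman space $A^p$. A general reference is \cite{DS04}.

Each function in the Hardy space $H^p$ is the sum of two nowhere-vanishing functions in $H^p$: if $f=hg$ with $h$ inner and $g$ outer, then $f=(h-2)g+2g$. Mashreghi, Ransford and Ransford \cite{MRR18} obtained such a decomposition in all Dirichlet spaces with superharmonic weights, as a step towards a Gleason--Kahane--\.Zelazko (GKZ) theorem for those spaces.

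Is every function in the Bergman space the sum of two nowhere-vanishing Bergman functions? We recall this question as a problem in the folklore of the subject, attributed to Axler, though we cannot give a printed source. We know of no published answer. The zeros of a Bergman function need not satisfy the Blaschke condition \cite{Ho74}. This defeats the argument above, but does not decide the question.

The answer is negative, and it stays negative if a third summand is allowed.

\begin{theorem}\label{T:three}
Let $0<p<\infty$ and $\alpha\ge0$. There is a function in $A^p_\alpha$ that is not a sum of three or fewer nowhere-vanishing functions in $A^p_\alpha$.
\end{theorem}

The examples are explicit. For $A^2$, one can take
\[
f(z)=\sum_{k\ge0}\frac{1000^k}{k+1}\,z^{10^{6k}}.
\]

For two summands, the obstruction appears as soon as unbounded functions are admitted, and it does not depend on the growth of the summands.

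\begin{theorem}\label{T:two}
Let $\omega:[0,1)\to(0,\infty)$ be increasing and unbounded. There is an $f\in\hol(\DD)$, with $|f(z)|\le\omega(|z|)$ on $\DD$, that is not the sum of two nowhere-vanishing functions in $\hol(\DD)$.
\end{theorem}

With $\omega(r)=\log(e/(1-r))$, this gives a single counterexample for all the spaces $A^p_\alpha$. In the other direction, the number of summands required tends to infinity with $(\alpha+1)/p$.

\begin{theorem}\label{T:many}
Let $0<p<\infty$ and $\alpha>-1$, and let $n$ be a positive integer with $n(n-1)/2<(\alpha+1)/p$. There is a function in $A^p_\alpha$ that is not a sum of $n$ or fewer nowhere-vanishing functions in $A^p_\alpha$.
\end{theorem}

These results show that the Hardy-space decomposition does not extend to the unit ball $\BB_d$ of $\CC^d$.

\begin{corollary}\label{C:ball}
Let $d\ge2$ and $0<p<\infty$. If $n\le3$, or if $n(n-1)/2<(d-1)/p$, then some function in $H^p(\BB_d)$ is not a sum of $n$ nowhere-vanishing functions in $H^p(\BB_d)$.
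\end{corollary}

Lastly, there are classical spaces in which no finite number of summands will do. For $\gamma>0$, let $A^{-\gamma}$ be the Banach space of $f\in\hol(\DD)$ such that
\[
\|f\|_{-\gamma}:=\sup_{z\in\DD}(1-|z|^2)^\gamma|f(z)|<\infty,
\]
and let $A^{-\gamma}_0$ be the closure of the polynomials in $A^{-\gamma}$.

\begin{theorem}\label{T:growth}
Let $\gamma>0$, and let $X$ be $A^{-\gamma}$ or $A_0^{-\gamma}$. The nowhere-vanishing functions in $X$ do not span $X$. Consequently there is a linear functional $\Lambda$ on $X$, with $\Lambda(1)=1$, that annihilates no nowhere-vanishing function and yet is not a point evaluation.
\end{theorem}

By \cite[Theorem~3.1]{MR15}, no such functional on $A_0^{-\gamma}$ can be continuous. So the continuity hypothesis in that theorem, which was removed for Dirichlet spaces in \cite{MRR18} and for complete Pick spaces in \cite{CHMR22}, cannot be removed in general. For the relation between the GKZ property and sums of units in algebras, see \cite{RS22}.

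Our starting point is the construction of surjective functions in \cite[Lemma~3.1]{MRR18}. There one forms a series, each term of which dominates the others in a region of its own, and then applies Rouch\'e's theorem. We use this method to produce a function of prescribed growth that has a zero within bounded hyperbolic distance of every point. Now a nowhere-vanishing summand must be very small in places, since its log-modulus is harmonic. If there are three summands, then the zeros force the other two to be comparable in these places, and we show that this makes them too large to lie in $A^p_\alpha$.

The construction and the proof of Theorem~\ref{T:two} occupy \S\ref{S:two}. We prove Theorem~\ref{T:three} in \S\ref{S:three}, Theorem~\ref{T:many} and Corollary~\ref{C:ball} in \S\ref{S:many}, and Theorem~\ref{T:growth} in \S\ref{S:growth}. Some remarks and questions are collected in \S\ref{S:conclusion}.

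\section{Proof of Theorem~\ref{T:two}}\label{S:two}

We first fix some notation. Let $\rho$ be the hyperbolic distance on $\DD$, normalized by $\rho(0,z)=\log\frac{1+|z|}{1-|z|}$, and let $B(a,R)$ be the open hyperbolic ball with center $a$ and radius $R$. Put
\[
\phi_a(z):=\frac{a+z}{1+\overline az},\qquad
t(z):=\log\frac1{1-|z|^2},\qquad
\mean{v}_r:=\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta .
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the functions under discussion, but not on points, radii or indices.

The next lemma adapts \cite[Lemma~3.1]{MRR18}, with monomials as the terms of the series. Estimates such as (i) are standard for lacunary series; compare \cite{RU91}.

\begin{lemma}\label{L:hump}
Let $A\ge100$. Let $(c_k)_{k\ge0}$ be positive numbers and $(N_k)_{k\ge0}$ be positive integers such that
\[
100\le c_{k+1}/c_k\le A
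\quad\text{and}\quad
N_{k+1}/N_k\ge100\log A\qquad(k\ge0).
\]
Set $r_k:=e^{-1/N_k}$. Then $F(z):=\sum_{k\ge0}c_kz^{N_k}$ is holomorphic on $\DD$, and:
\begin{enumerate}[\normalfont(i)]
\item $c_k/3\le|F(z)|\le c_k$ whenever $|z|=r_k$;
\item there is an $R$ such that, for all $k\ge1$, each point of the circle $|z|=r_k$ is within hyperbolic distance $R$ of a zero of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N_{k+i}/N_k\ge100\,i\log A$ for $i\ge1$, we have
\begin{equation}\label{E:tails}
\sum_{j<k}c_j\le\frac{c_k}{99},
\qquad
\sum_{j>k}c_jr_k^{N_j}\le c_k\sum_{i\ge1}A^{i-100i}\le 2A^{-99}c_k .
\end{equation}
So the series converges on $\DD$. On $|z|=r_k$, its $k$-th term has modulus $c_k/e$, and (i) follows.

Fix $k\ge1$, put $d:=N_k-N_{k-1}$, and let $w$ be any of the $d$ solutions of $c_kw^d=-c_{k-1}$. Consider $z:=we^{\xi/d}$, where $|\xi|\le1$. Then
\[
-\frac{\log A+1}{d}\le\log|z|\le-\frac{\log100-1}{d},
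\]
which gives $|z|\le r_k$ and $|z|^{N_{k-1}}\ge1/2$. Also
\[
c_{k-1}z^{N_{k-1}}+c_kz^{N_k}=c_{k-1}z^{N_{k-1}}(1-e^\xi).
\]
This vanishes at $\xi=0$, and on $|\xi|=1$ its modulus is at least $c_{k-1}(3-e)/2>c_{k-1}/8$. By \eqref{E:tails}, the other terms of the series contribute at most $c_{k-1}(1/99+2A^{-98})<c_{k-1}/8$. Rouch\'e's theorem therefore yields a zero of $F$ of the form $we^{\xi/d}$ with $|\xi|<1$.

The $d$ points $w$ are equally spaced on a circle, and $d\ge N_k/2$. Hence each point of $|z|=r_k$ is within Euclidean distance $C/N_k$ of a zero lying in $|z|\le r_k$. As $1-r_k\ge1/(2N_k)$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Apply Lemma~\ref{L:hump} with $A:=100$ and $c_k:=100^k\omega(0)^{1/2}$, choosing the $N_k$ to grow so fast that $\omega(r_k)\ge c_{k+1}^2$. Set $f:=F^2$. By (i) and the maximum principle, $|f(z)|\le\omega(|z|)$ on $\DD$.

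Suppose that $f=g_1+g_2$, where $g_1,g_2\in\hol(\DD)$ have no zeros. Choose a holomorphic square root of $g_1$, and put $\Psi:=F/\sqrt{g_1}$. Then $\Psi^2=1+g_2/g_1$, so $\Psi$ omits the values $1$ and $-1$. Schottky's theorem, applied to $\Psi\circ\phi_a$ for each zero $a$ of $F$, shows that $|\Psi|\le C$ on $\overline{B}(a,R)$, with $C$ independent of $a$. By (ii), we have $|\Psi|\le C$ on all the circles $|z|=r_k$ with $k\ge1$. Since $\log|g_1|$ is harmonic,
\[
\log(c_k/3)\le\mean{\log|F|}_{r_k}\le\log C+\tfrac12\log|g_1(0)|\qquad(k\ge1).
\]
This is impossible, because $c_k\to\infty$.
\end{proof}

The remaining theorems use a different choice of parameters.

\begin{lemma}\label{L:test}
Let $\gamma>0$ and $\beta\ge0$, and set $M(z):=e^{\gamma t(z)}(1+t(z))^{-\beta}$. Let $q\ge2$ be an integer with $q^\gamma\ge100\cdot2^\beta$ and $q\ge100\gamma\log q$, and let
\[
F(z):=\sum_{k\ge0}\frac{q^{\gamma k}}{(k+1)^\beta}\,z^{q^k}.
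\]
Then there are constants $C$ and $R$ such that:
\begin{enumerate}[\normalfont(F1)]
\item $|F|\le CM$ on $\DD$;
\item every ball $\overline B(a,R)$ contains a zero of $F$;
\item every ball $\overline B(a,R)$ contains a point $z$ with $|F(z)|\ge M(z)/C$;
\item $\mean{\log|F|}_r\ge\log M(r)-C$ for all $r$ close to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{L:hump} applies, with $A=q^\gamma$. We have $t(r_k)=k\log q+O(1)$, so $M(r_k)$ is comparable to $c_k$, and the distances $\rho(r_k,r_{k+1})$ are bounded. Moreover $|t(z)-t(w)|\le\rho(z,w)$, whence
\begin{equation}\label{E:slow}
|\log M(z)-\log M(w)|\le(\gamma+\beta)\rho(z,w)\qquad(z,w\in\DD).
\end{equation}
All four assertions now follow from (i) and (ii), using the maximum principle for (F1) and the monotonicity of $\mean{\log|F|}_r$ for (F4).
\end{proof}

Note that, if $\gamma=(\alpha+1)/p$ and $\beta=2/p$, then a change of variable gives
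\begin{equation}\label{E:norm}
\int_\DD M^p\,v(t(z))\,(1-|z|^2)^\alpha\,dA(z)=\pi\int_0^\infty\frac{v(t)}{(1+t)^2}\,dt
\end{equation}
for all measurable $v\ge0$. Taking $v=1$, we see that $F\in A^p_\alpha$ in this case.

\section{Proof of Theorem~\ref{T:three}}\label{S:three}

Let $M,F,R$ be as in Lemma~\ref{L:test}. Throughout this section we assume that
\begin{equation}\label{E:decomp}
F=g_1+g_2+g_3,\qquad \log|g_j|\le C(1+t)\quad(j=1,2,3),
\end{equation}
where the $g_j\in\hol(\DD)$ have no zeros. The growth condition is satisfied by every function in a space $A^p_\alpha$. Write $g:=(g_1,g_2,g_3)$, let $\|\cdot\|$ be the Euclidean norm on $\CC^3$, and set
\[
U:=\log\|g\|,\qquad \delta_j:=U-\log|g_j|\quad(j=1,2,3).
\]
These functions are smooth and subharmonic, and they all have the same Laplacian. Clearly $\delta_j\ge0$ and $\log|F|\le U+\log\sqrt3$.

Our aim is the following pointwise estimate. It says that, wherever one summand is relatively small, the others must be much larger than $M$.

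\begin{theorem}\label{T:pointwise}
Under the assumption \eqref{E:decomp}, we have $\|g\|\ge cM(1+\delta_1)^\gamma$ on $\DD$.
\end{theorem}

The first step is a normality statement. It is in the spirit of Cartan's theorem on sums of units \cite{Ca28}, and the passage to harmonic limits in its proof follows the potential-theoretic method of Eremenko and Sodin \cite{ES92}. The facts from potential theory that we use can be found in \cite{Ra95}.

\begin{lemma}\label{L:normal}
There is a constant $\lambda>0$ such that $\Delta U\le4\lambda(1-|z|^2)^{-2}$ on $\DD$.
\end{lemma}

\begin{proof}
Let $\mu$ be the Riesz measure of $U$, and put $T(a):=\mu(B(a,1))$. The main task is to prove that $T$ is bounded. Suppose that it is not.

\emph{Step 1: choice of centers.}
By Jensen's formula and \eqref{E:decomp}, we have $\mu(\{|z|\le r\})\le C(1-r)^{-2}$, and so $T(a)\le Ce^{2\rho(0,a)}$. Pick $b_n$ with $T(b_n)\to\infty$. For each $n$, the function $a\mapsto T(a)e^{-3\rho(a,b_n)}$ is bounded. Let $a_n$ be a point where it is at least half its supremum, and write $T_n:=T(a_n)$. Then $T_n\ge T(b_n)/2\to\infty$, and
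\begin{equation}\label{E:doubling}
T(a)\le2T_ne^{3\rho(a,a_n)}\qquad(a\in\DD).
\end{equation}

\emph{Step 2: passage to the limit.}
We pass to subsequences without further comment. Put $\Omega:=B(0,R+2)$ and $U_n:=U\circ\phi_{a_n}$. Let $H_n$ be the harmonic function on $\Omega$ with the same boundary values as $U_n$, and let $V_n:=(U_n-H_n)/T_n$. Then $-V_n$ is the Green potential of a positive measure on $\Omega$. This measure gives mass $1$ to $B(0,1)$, and its total mass is bounded independently of $n$, by \eqref{E:doubling}. In particular $V_n\le0$, and $(V_n)$ is bounded in $L^1(\Omega)$.

For $j=1,2,3$, the functions
\[
u_{j,n}:=\bigl(\log|g_j\circ\phi_{a_n}|-H_n\bigr)/T_n
\]
are harmonic and non-positive on $\Omega$. By Harnack's theorem, they converge locally uniformly to a limit $u_j$, which is either harmonic or identically $-\infty$. Since $0\le V_n-\max_ju_{j,n}\le(\log\sqrt3)/T_n$, not all three limits are $-\infty$, and $V_n\to V:=\max\{u_1,u_2,u_3\}$ locally uniformly. The Riesz measure of each $V_n$ gives mass $1$ to $B(0,1)$, so $V$ is not harmonic on $\Omega$.

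Next, by (F1), (F3) and \eqref{E:slow}, the functions $F_n:=(F\circ\phi_{a_n})/M(a_n)$ converge locally uniformly on $\DD$ to some $F_\infty\not\equiv0$. The harmonic functions $u_{0,n}:=(\log M(a_n)-H_n)/T_n$ satisfy
\[
T_nu_{0,n}+\log|F_n|=\log|F\circ\phi_{a_n}|-H_n\le\log\sqrt3 .
\]
Applying the maximum principle on circles that avoid the zeros of $F_\infty$, we see that the $u_{0,n}$ are locally uniformly bounded above on $\Omega$. Thus they too converge locally uniformly, to a limit $u_0$ that is harmonic or identically $-\infty$.

\emph{Step 3: the limits form two pairs.}
Let $z\in\Omega$ with $F_\infty(z)\ne0$. The relation $F=g_1+g_2+g_3$ implies that each of the numbers $u_0(z),\dots,u_3(z)$ is at most the maximum of the other three. So the largest of them equals $V(z)$ and occurs at least twice. Two distinct harmonic functions agree only on a closed nowhere dense set. Hence, at each point of a dense open subset of $\Omega$, the function $V$ agrees with a harmonic function that appears at least twice in the list $u_0,\dots,u_3$. This cannot always be the same function, since $V$ is continuous and not harmonic. Therefore, after relabeling $g_1,g_2,g_3$, all four limits are harmonic, we have $u_0\equiv u_1$ and $u_2\equiv u_3$, and there are a closed disk $E\subset\Omega$ and an $\epsilon>0$ such that $u_2<u_1-2\epsilon$ on $E$.

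\emph{Step 4: the contradiction.}
Consider the holomorphic functions
\[
Q_n:=\frac{F}{g_1}\circ\phi_{a_n}-1=\frac{g_2+g_3}{g_1}\circ\phi_{a_n}.
\]
The first expression and the identity $u_0\equiv u_1$ show that $\log|Q_n|\le o(T_n)$, uniformly on compact subsets of $\Omega$. The second shows that $\log|Q_n|\le-\epsilon T_n$ on $E$ for large $n$. By the two-constants theorem, $Q_n\to0$ uniformly on $\overline B(0,R)$. But, by (F2), each $Q_n$ takes the value $-1$ on $\overline B(0,R)$. This contradiction proves that $T$ is bounded.

\emph{Step 5: the pointwise bound.}
Let $(a_n)$ now be any sequence in $\DD$. Define $U_n$ and $H_n$ as before, but with $\Omega:=B(0,1)$. As $T$ is bounded, $(U_n-H_n)$ is bounded in $L^1(\Omega)$. Choose $h_n$ holomorphic on $\Omega$ with $\Re h_n=H_n$, and put $G_n:=e^{-h_n}(g\circ\phi_{a_n})$. Then $\log\|G_n\|=U_n-H_n\le0$, so a subsequence of $(G_n)$ converges locally uniformly on $\Omega$ to some $G\not\equiv0$. By Hurwitz's theorem, each coordinate of $G$ is either nowhere zero or identically zero, so $G(0)\ne0$. Hence
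\[
(1-|a_n|^2)^2\Delta U(a_n)=(\Delta\log\|G_n\|)(0)
\]
converges along this subsequence. It follows that $(1-|z|^2)^2\Delta U$ is bounded.
\end{proof}

\begin{lemma}\label{L:harnack}
There are constants $C$ and $K$ such that, for all $a,b\in\DD$:
\begin{enumerate}[\normalfont(a)]
\item $\delta_j(b)\ge\frac14e^{-\rho(a,b)}\delta_j(a)-\lambda$ for $j=1,2,3$;
\item $U(a)\ge\log M(a)-C$;
\item if $\delta_1(a)\ge K$, then $\delta_2(a)\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in Lemma~\ref{L:normal} is M\"obius invariant, and $\Delta t=4(1-|z|^2)^{-2}$. So $U\circ\phi_a-\lambda t$ and $\delta_j\circ\phi_a-\lambda t$ are superharmonic on $\DD$.

(a) Write $b=\phi_a(z)$, and put $r:=|z|$, $s:=(1+r)/2$ and $v:=\delta_j\circ\phi_a$. Let $h$ be the Poisson integral of $v$ on the disk $|w|<s$. On this disk we have $0\le v\le h\le v+\lambda(t(s)-t)$. Since $t(s)-t(r)\le\log2$, Harnack's inequality gives
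\[
v(z)+\lambda\ge h(z)\ge\frac{s-r}{s+r}\,h(0)\ge\frac{1-r}4\,v(0)\ge\frac14e^{-\rho(a,b)}v(0).
\]

(b) Define $r$ by $\rho(0,r)=R+1$. By (F1) and \eqref{E:slow}, for a suitable $C$ the superharmonic function $v:=\log(CM(a)/|F\circ\phi_a|)$ is non-negative on $|z|\le r$. By (F3) and \eqref{E:slow}, it is bounded by a constant at some point of $\overline B(0,R)$. At that point it dominates its Poisson integral over $|z|=r$, which is at least $c\mean{v}_r$. Thus $\mean{v}_r\le C$, and
\[
U(a)\ge\mean{U\circ\phi_a}_r-\lambda t(r)\ge\mean{\log|F\circ\phi_a|}_r-C\ge\log M(a)-C .
\]

(c) Put $K:=4e^R(3+\lambda)$, and suppose that $\delta_1(a)\ge K$. By (F2), there is a zero $b$ of $F$ with $\rho(a,b)\le R$. By (a), we have $\delta_1(b)\ge3$, so $|g_1(b)|\le\|g(b)\|/20$. Since $g_1(b)+g_2(b)+g_3(b)=0$, this forces $|g_2(b)|\ge\|g(b)\|/2$. In particular $\delta_2(b)\le3$, and a second application of (a) gives $\delta_2(a)\le K$.
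\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pointwise}]
Fix $a\in\DD$, and put $s:=\delta_1(a)$ and $L:=4(K+\lambda)$. If $s\le L$, then the estimate at $a$ follows from part (b) of Lemma~\ref{L:harnack}. Suppose that $s>L$, and define $r$ by $\rho(0,r)=\log(s/L)$. Then $|t(r)-\log s|\le C$. Also, part (a) with $b=0$ gives $\log s\le\rho(0,a)+C$, so that
\begin{equation}\label{E:radius}
t(r)\le t(a)+C .
\end{equation}

On the circle $\{\phi_a(z):|z|=r\}$, part (a) shows that $\delta_1\ge K$. By parts (c) and (b), we therefore have
\[
\log|g_2|\ge U-K\ge\log M-C
\]
on this circle. Now $t(\phi_a(z))=t(a)+t(z)+2\log|1+\overline az|$, and so $\mean{t\circ\phi_a}_r=t(a)+t(r)$. Using the harmonicity of $\log|g_2|$, then the concavity of the logarithm, and then \eqref{E:radius}, we obtain
\begin{align*}
U(a)\ge\log|g_2(a)|&\ge\mean{\log M\circ\phi_a}_r-C\\
&\ge\gamma\bigl(t(a)+t(r)\bigr)-\beta\log\bigl(1+t(a)+t(r)\bigr)-C\\
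&\ge\log M(a)+\gamma\log s-C .
\end{align*}
As $s>1$, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
Take $\gamma:=(\alpha+1)/p$ and $\beta:=2/p$ in Lemma~\ref{L:test}. Then $F\in A^p_\alpha$, by \eqref{E:norm}. Suppose that $F$ is a sum of at most three nowhere-vanishing functions in $A^p_\alpha$. Halving a summand if necessary, we may assume that there are exactly three, so \eqref{E:decomp} holds. Since $p\gamma=\alpha+1\ge1$, Theorem~\ref{T:pointwise} gives
\[
\|g\|^p\ge cM^p(1+\delta_1).
\]
By Lemma~\ref{L:harnack}(b),
\[
\mean{\delta_1}_r=\mean{U}_r-\log|g_1(0)|\ge\log M(r)-C .
\]
As $\delta_1\ge0$, it follows that $\mean{1+\delta_1}_r\ge c(1+t(r))$ for all $r\in(0,1)$. Hence, by \eqref{E:norm},
\[
\int_\DD\|g\|^p(1-|z|^2)^\alpha\,dA\ge c\int_0^\infty\frac{dt}{1+t}=\infty .
\]
This contradicts the assumption that $g_1,g_2,g_3\in A^p_\alpha$.
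\end{proof}

The example in the introduction is the case $p=2$, $\alpha=0$, $q=10^6$.

\section{Proofs of Theorem~\ref{T:many} and Corollary~\ref{C:ball}}\label{S:many}

Here we combine Lemma~\ref{L:test} with the Wronskian argument that underlies Cartan's second main theorem \cite{Ca33}.

\begin{proof}[Proof of Theorem~\ref{T:many}]
Put $\gamma:=(\alpha+1)/p$, and choose an integer $m>n$ such that
\begin{equation}\label{E:m}
\frac{m-n+1}{m}\,\gamma>\frac{n(n-1)}2 .
\end{equation}
Let $F$ be given by Lemma~\ref{L:test}, with parameters $\gamma/m$ and $2/(pm)$. Then $f:=F^m$ belongs to $A^p_\alpha$, by (F1) and \eqref{E:norm}.

Suppose that $f$ is a sum of at most $n$ nowhere-vanishing functions in $A^p_\alpha$. Inequality \eqref{E:m} persists when $n$ is decreased, so we may assume that $f=g_1+\dots+g_n$ is a shortest such representation. The $g_j$ are then linearly independent, so their Wronskian $W(g_1,\dots,g_n)$ is not identically zero. Set
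\[
\Theta:=\frac{W(g_1,\dots,g_n)}{g_1\cdots g_n}
=\det\bigl(g_j^{(i)}/g_j\bigr)_{0\le i<n,\ 1\le j\le n}.
\]
Since $W(g_1,\dots,g_n)=W(F^m,g_2,\dots,g_n)$, the quotient $\Theta/F^{m-n+1}$ is holomorphic on $\DD$. So (F4) gives
\begin{equation}\label{E:lower}
\liminf_{r\to1}\frac{\mean{\log|\Theta|}_r}{t(r)}\ge\frac{m-n+1}{m}\,\gamma .
\end{equation}

For an upper bound, write $g_j=e^{h_j}$. Then $\Re h_j\le C(1+t)$, and the mean-value property gives $\mean{|\Re h_j|}_s\le C(1+t(s))$. Differentiate the Schwarz integral formula for $h_j$ on the disk of radius $s=(1+r)/2$, and integrate over $|z|=r$. For $1/2\le r<1$ and $1\le k<n$, this yields
\[
\mean{|h_j^{(k)}|}_r\le C(1+t(r))(1-r)^{-k}.
\]
Thus the function $Y:=1+\sum_{j=1}^n\sum_{k=1}^{n-1}|h_j^{(k)}|^{1/k}$ satisfies $\mean{Y}_r\le C(1+t(r))e^{t(r)}$. If $h_j^{(k)}$ is assigned weight $k$, then $g_j^{(i)}/g_j$ is a polynomial in these derivatives whose monomials all have weight $i$. Therefore $|\Theta|\le CY^{n(n-1)/2}$. By the concavity of the logarithm,
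\[
\limsup_{r\to1}\frac{\mean{\log|\Theta|}_r}{t(r)}\le\frac{n(n-1)}2 .
\]
This is incompatible with \eqref{E:m} and \eqref{E:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ball}]
Let $\sigma$ be normalized surface measure on $\partial\BB_d$. Its image under $\zeta\mapsto\zeta_1$ is the measure $\frac{d-1}{\pi}(1-|z|^2)^{d-2}\,dA(z)$; see \cite[\S1.4]{Ru80}. For $G$ holomorphic on $\BB_d$ and $r<1$, subharmonicity in the last $d-1$ variables therefore gives
\[
\int_{\partial\BB_d}|G(r\zeta)|^p\,d\sigma(\zeta)\ge\frac{d-1}{\pi}\int_\DD|G(rz,0,\dots,0)|^p(1-|z|^2)^{d-2}\,dA(z),
\]
with equality if $G$ depends only on the first variable. So restriction to the first coordinate disk maps $H^p(\BB_d)$ into $A^p_{d-2}$, and $f(z_1)\in H^p(\BB_d)$ whenever $f\in A^p_{d-2}$. It remains to take for $f$ the function supplied by Theorem~\ref{T:three} or Theorem~\ref{T:many}, with $\alpha=d-2$.
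\end{proof}

\section{Proof of Theorem~\ref{T:growth}}\label{S:growth}

Let $F$ be given by Lemma~\ref{L:test} with $\beta=0$, so that $F\in A^{-\gamma}$. Let $\cZ$ consist of the nowhere-vanishing functions in $A^{-\gamma}$, together with the zero function. By the theorems of Montel and Hurwitz, each set $\{g\in\cZ:\|g\|_{-\gamma}\le C\}$ is compact for the topology of local uniform convergence.

\begin{lemma}\label{L:nosum}
The function $F$ is not a finite sum of elements of $\cZ$.
\end{lemma}

\begin{proof}
Consider the operators $Sg:=\psi\cdot(g\circ\phi)$, where $\phi$ is an automorphism of $\DD$ and $\psi$ is holomorphic with $|\psi|=|\phi'|^\gamma$. They form a group, they preserve $\cZ$, and they are continuous for local uniform convergence. They are isometries of $A^{-\gamma}$, because
\begin{equation}\label{E:isometry}
(1-|z|^2)^\gamma|Sg(z)|=(1-|\phi(z)|^2)^\gamma|g(\phi(z))|.
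\end{equation}

Suppose that $F=g_1+\dots+g_n$ with all $g_j\in\cZ$. Let $\cK$ be the closure, for local uniform convergence, of the set of all tuples $(Sg_1,\dots,Sg_n)$. Then $\cK$ is a compact subset of $\cZ^n$, invariant under the group. Choose $(h_1,\dots,h_n)\in\cK$ with as many zero coordinates as possible.

Assume that some $h_j$ is not the zero function. Then $\inf_{z\in\DD}(1-|z|^2)^\gamma|h_j(z)|=0$, for otherwise the holomorphic function $1/h_j$ would tend to zero at the boundary. By \eqref{E:isometry}, there are operators $S_k$ in the group with $S_kh_j(0)\to0$. Take a limit point of the tuples $(S_kh_1,\dots,S_kh_n)$. It lies in $\cK$ and retains all the zero coordinates. Its $j$-th coordinate belongs to $\cZ$ and vanishes at $0$, so is zero as well. This contradicts maximality.

Thus $(0,\dots,0)\in\cK$, and hence $S_kF\to0$ locally uniformly for some sequence $(S_k)$ in the group. However, (F3) and \eqref{E:isometry} show that $\max_{\overline B(0,R)}|SF|\ge c$ for every $S$. This contradiction completes the proof.
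\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:growth}]
For $X=A^{-\gamma}$, the first assertion follows from Lemma~\ref{L:nosum}. Let $X=A_0^{-\gamma}$, and suppose that $X$ is spanned by its nowhere-vanishing elements. Let $\Sigma_n$ be the set of sums of $n$ elements of $\cZ$, each of norm at most $n$. This set is compact for local uniform convergence. So the sets $\Sigma_n\cap X$ are closed in $X$, and they cover $X$. By Baire's theorem, one of them contains a ball of $X$. Taking differences, we see that $\Sigma_{2n}$ contains a ball of $X$ centered at $0$.

The dilations $F(rz)$, for $r<1$, belong to $X$ and have norm at most $\|F\|_{-\gamma}$. Hence, for some $\epsilon>0$, all the functions $\epsilon F(rz)$ lie in $\Sigma_{2n}$. Letting $r\to1$ gives $\epsilon F\in\Sigma_{2n}$, contrary to Lemma~\ref{L:nosum}.

In either case, then, there is a non-zero linear functional $\Lambda_0$ on $X$ that annihilates every nowhere-vanishing function. Define $\Lambda(f):=f(0)+\Lambda_0(f)$. Then $\Lambda(g)=g(0)\ne0$ for each nowhere-vanishing $g\in X$. In particular $\Lambda(1)=1$ and $\Lambda(z+2)=2$, so the only point evaluation that $\Lambda$ could be is evaluation at $0$. This is excluded, since $\Lambda_0\ne0$.
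\end{proof}

\section{Concluding remarks}\label{S:conclusion}

In a Hilbert function space with a normalized complete Pick kernel, two summands always suffice. Indeed, by a theorem of Jury and Martin \cite[Theorem~1.1]{JM19}, each element factors as $hg$, where $h$ is a contractive multiplier and $g$ is cyclic, and $(h-2)g+2g$ is a decomposition of the required kind. This applies to the Drury--Arveson space on $\BB_d$. By Corollary~\ref{C:ball}, the Hardy space on the same ball behaves quite differently when $d\ge2$.

Theorem~\ref{T:pointwise} holds for every $\gamma>0$. The hypothesis $\alpha\ge0$ enters only at the last step, where we need the mean of $(1+\delta_1)^{\alpha+1}$ to dominate that of $1+\delta_1$. So the unweighted Bergman spaces are exactly at the limit of the method.

All our results are lower bounds for the number of summands, and we have not determined the least number that suffices in any Bergman space. The following questions remain.

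\begin{questions}\leavevmode
\begin{enumerate}[\normalfont(1)]
\item Is each function in $A^2$ the sum of four nowhere-vanishing functions in $A^2$?
\item Do three summands suffice in $A^p_\alpha$ when $-1<\alpha<0$ and $p$ is large?
\item Theorem~\ref{T:many} gives a lower bound of order $\sqrt{(\alpha+1)/p}$. Is this the correct order of growth?
\item Is each Bloch function the sum of two nowhere-vanishing Bloch functions?
\end{enumerate}
\end{questions}

\begin{thebibliography}{99}

\bibitem{Ca28}
H. Cartan, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{45} (1928), 255--346.

\bibitem{Ca33}
H. Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933), 5--31.

\bibitem{CHMR22}
C. Chu, M. Hartz, J. Mashreghi and T. Ransford, \emph{A Gleason--Kahane--\.Zelazko theorem for reproducing kernel Hilbert spaces}, Bull. Lond. Math. Soc. \textbf{54} (2022), 1120--1130.

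\bibitem{DS04}
P. Duren and A. Schuster, \emph{Bergman Spaces}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{ES92}
A. Eremenko and M. Sodin, \emph{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. \textbf{3} (1992), 109--136.

\bibitem{Ho74}
C. Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. \textbf{41} (1974), 693--710.

\bibitem{JM19}
M. T. Jury and R. T. W. Martin, \emph{Factorization in weak products of complete Pick spaces}, Bull. Lond. Math. Soc. \textbf{51} (2019), 223--229.

\bibitem{MRR18}
J. Mashreghi, J. Ransford and T. Ransford, \emph{A Gleason--Kahane--\.Zelazko theorem for the Dirichlet space}, J. Funct. Anal. \textbf{274} (2018), 3254--3262.

\bibitem{MR15}
J. Mashreghi and T. Ransford, \emph{A Gleason--Kahane--\.Zelazko theorem for modules and applications to holomorphic function spaces}, Bull. Lond. Math. Soc. \textbf{47} (2015), 1014--1020.

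\bibitem{RU91}
W. Ramey and D. Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. \textbf{291} (1991), 591--606.

\bibitem{Ra95}
T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem{RS22}
M. Roitman and A. Sasane, \emph{On the Gleason--Kahane--\.Zelazko theorem for associative algebras}, arXiv:2203.14374.

\bibitem{Ru80}
W. Rudin, \emph{Function Theory in the Unit Ball of $\CC^n$}, Springer, New York, 1980.

\end{thebibliography}

\end{document}
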